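\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\OK{\mathcal{O}_K}
\def\HH{\mathcal{H}}
\def\LL{\mathcal{L}}
\def\PP{\mathcal{P}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fd{\mathfrak{d}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The Exact Rate of Fourier Decay on Explicit Salem Sets in $\RR^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which monotone rates of Fourier decay are attained by measures on
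the explicit Salem sets of Kaufman and of Fraser and Hambrook. If the set has
dimension $s$, the rate $|\xi|^{-s/2}(\log\log|\xi|)^{-a}$ is attained if and
only if $a\le 1$. The impossibility half is new even on the real line. We also
construct, for every $0<s<n$, an explicit compact set of positive and finite
$s$-dimensional Hausdorff measure that supports a measure with decay
$o(|\xi|^{-s/2})$. This disproves a conjecture of Fraser and Nguyen.
\end{abstract}

\maketitle

\section{Main Results}

Throughout, $|\cdot|$ is the max-norm on $\RR^n$, $K$ is a number field of
degree $n\ge1$, and $B$ is an integral basis of $K$. Taking coordinates in $B$
identifies $K$ with $\QQ^n$ and its ring of integers $\OK$ with $\ZZ^n$. Given
$\psi:[1,\infty)\to(0,\infty)$, let $E(K,B,\psi)$ be the set of $x\in\RR^n$
such that
\[
|x-r/q|\le\psi(|q|)
\quad\text{for infinitely many } (q,r)\in(\ZZ^n\setminus\{0\})\times\ZZ^n .
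\]
When $\psi(t)=t^{-(1+\tau)}$ we write $E(K,B,\tau)$. Fraser and Hambrook
\cite{FH} proved that, for $\tau>1$, this is a Salem set of dimension
$2n/(1+\tau)$. We find the exact amount of Fourier decay that it allows.

By a \emph{rate} we mean a non-increasing function
$\Theta:[0,\infty)\to(0,\infty)$. A rate is \emph{doubling} if
$\Theta(t)\le C\Theta(2t)$ for some $C$ and all $t\ge0$.

\begin{theorem}\label{thm-power}
Let $\tau>1$ and $s=2n/(1+\tau)$. Let $\Theta$ be any rate, and put
\[
J=\int_2^\infty t^{s/2}\,\Theta(t)\,\frac{dt}{t\log t}.
\]
\begin{itemize}
\item[(a)] If $J<\infty$, then $\mu(E(K,B,\tau))=0$ for every finite Borel
measure $\mu$ with $\widehat\mu(\xi)=O(\Theta(|\xi|))$.
\item[(b)] If $J=\infty$, then there is a Borel probability measure $\mu$ with
$\mu(E(K,B,\tau))=1$ and $\widehat\mu(\xi)=o(\Theta(|\xi|))$ as
$|\xi|\to\infty$. If $\Theta$ is doubling, then $\mu$ can be chosen with compact
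support contained in $E(K,B,\tau)$.
\end{itemize}
\end{theorem}

For example, $E(K,B,\tau)$ carries a probability measure with
\[
\widehat\mu(\xi)=O\bigl(|\xi|^{-n/(1+\tau)}(\log\log|\xi|)^{-a}\bigr)
\quad\text{as } |\xi|\to\infty
\]
if and only if $a\le1$.

Theorem \ref{thm-power} is a special case of a criterion in which $\psi$ may
decay arbitrarily fast.

\begin{theorem}\label{thm-general}
Let $\Theta$ be a rate. Let $\psi$ be non-increasing, with
$\psi(t)\le t^{-2-\delta}$ for some $\delta>0$ and all large $t$. Assume at
least one of the following:
\begin{itemize}
\item[(A)] for some $\sigma>1$, $t^\sigma\psi(t)$ is non-increasing for large $t$;
\item[(B)] for some $\gamma<n$, $t^\gamma\Theta(t)$ is non-decreasing for $t\ge1$.
\end{itemize}
Fix $M_1\ge e^n$ so large that the assumptions on $\psi$ hold for
$t\ge M_1^{1/n}$, and define
\begin{equation}\label{scales}
X_k=\frac1{\psi(M_k^{1/n})},\qquad M_{k+1}=2M_k+\log X_k,\qquad
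a_k=1+\frac{M_k}{\log X_k}.
\end{equation}
Then (a) and (b) of Theorem \ref{thm-power} hold with $E(K,B,\psi)$ in place of
$E(K,B,\tau)$ and with
\[
S=\sum_{k=1}^\infty a_k\Theta(X_k)
\]
in place of $J$.
\end{theorem}

If $\log(1/\psi(t))=O(t^n)$, then $2M_k\le M_{k+1}=O(M_k)$ and $a_k$ is
comparable to $M_k/\log X_k$. By Cauchy condensation, $S$ is then finite if and
only if
\[
\int^\infty\frac{\Theta(1/\psi(t))}{\log(1/\psi(t))}\,t^{n-1}\,dt<\infty .
\]
For $\psi(t)=t^{-(1+\tau)}$ condition (A) holds, and a change of variables turns
this integral into a multiple of the one defining $J$. So Theorem
\ref{thm-general} implies Theorem \ref{thm-power}.

Our last result says that the endpoint decay $|\xi|^{-s/2}$ is compatible with
finite, and even zero, $s$-dimensional Hausdorff measure $\HH^s$.

\begin{theorem}\label{thm-sset}
Let $0<s<n$ and $\tau=2n/s-1$. There are Borel probability measures $\mu_0$ and
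$\mu_1$, with compact supports in $E(K,B,\tau)$, such that
$\widehat{\mu_0}(\xi)$ and $\widehat{\mu_1}(\xi)$ are $o(|\xi|^{-s/2})$ as
$|\xi|\to\infty$ and
\begin{itemize}
\item[(a)] $\HH^s(\supp\mu_0)=0$;
\item[(b)] $0<\HH^s(\supp\mu_1)<\infty$, and every ball of radius $r$ has
$\mu_1$-measure $O(r^s)$.
\end{itemize}
\end{theorem}

No randomness is used in any of the constructions.

\medskip
\noindent\textbf{Notation.}
We put $\widehat\mu(\xi)=\int e^{-2\pi i x\cdot\xi}\,d\mu(x)$. For a
$\ZZ^n$-periodic function $F$, the numbers $\widehat F(\ell)$ are its Fourier
coefficients. The closed cube with center $x$ and radius $r$ is $Q(x,r)$. We
write $X\lesssim Y$ for $X=O(Y)$, and $X\approx Y$ if also $Y\lesssim X$. Implied
constants may depend on the fixed data $K,B,\psi,\Theta$ and on fixed auxiliary
functions.

\section{Background and Motivation}

The Fourier dimension of a Borel set $E\subseteq\RR^n$ is the supremum of those
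$s\le n$ for which $E$ carries a probability measure with
$\widehat\mu(\xi)=O(|\xi|^{-s/2})$. It is at most the Hausdorff dimension, and
$E$ is a Salem set when the two agree. Kaufman \cite{Kaufman} found explicit
Salem sets of every dimension in $(0,1)$, namely the sets $E(\QQ,\{1\},\tau)$.
Hambrook \cite{Hambrook} treated the plane using $\QQ(i)$. Fraser and Hambrook
\cite{FH} reached $\RR^n$ by building a measure on $E(K,B,\tau)$ whose transform
is at most $|\xi|^{-n/(1+\tau)}$ times a factor
$\exp(O(\log|\xi|/\log\log|\xi|))$. Fraser, Hambrook, and Ryou \cite{FHR}
reduced this loss to a power of $\log|\xi|$ by working with prime ideals. A
different deterministic construction of Salem sets, based on the Weil bound, was
recently given by Lai, Shi, and Xie \cite{LSX}.

The closest earlier work is that of Fraser and Nguyen \cite{FN}, on the real
line. They asked exactly which rates are attained on the $\psi$-approximable
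numbers \cite[Problem 1.4]{FN}. For regular $\psi$ of polynomial decay and
regular $\Theta$ with $\sum_{p\text{ prime}}\Theta(1/\psi(p))=\infty$, they
obtained the rate $\Theta$ up to an arbitrarily slowly growing factor. That is
essentially the case $n=1$ of Theorem \ref{thm-power}(b) for regular $\Theta$.
They did not prove a converse.

Upper bounds for Fourier decay on such sets are usually proved by estimating the
contribution of each denominator separately and applying the Borel--Cantelli
lemma; see \cite{PVZZ}, \cite{HY}, \cite{CH}, \cite{TZ}. On $E(K,B,\tau)$ this
method requires $\int^\infty t^{s/2}\Theta(t)\,dt/t<\infty$. So it excludes the
rate $|\xi|^{-s/2}(\log|\xi|)^{-1-\epsilon}$, but nothing as slow as
$|\xi|^{-s/2}(\log|\xi|)^{-1}$. Theorem \ref{thm-general} closes the gap and
answers the question of Fraser and Nguyen, in every dimension, for the functions
$\psi$ and $\Theta$ that it covers.

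Fraser and Nguyen also asked for which $s$ a set with $0<\HH^s<\infty$ can
support a measure with decay $|\xi|^{-s/2}$. They conjectured that $s$ must be an
integer \cite[Problems 1.2 and 1.3]{FN}, and they came within an arbitrarily
slowly growing factor of a counterexample. Theorem \ref{thm-sset} shows that
every $s\in(0,n)$ occurs. An analogue of Theorem \ref{thm-sset}(a), with
$\widehat\mu\in L^{2n/s}$ in place of pointwise decay, is due to Dobronravov
\cite{Dob}.

Two questions are not settled here. First, Theorem \ref{thm-general} does not
cover $\psi(t)=t^{-2+o(1)}$, the range next to the threshold for full Lebesgue
measure. Second, a problem of Mitsis \cite{Mitsis} asks for decay $|\xi|^{-s/2}$
together with upper \emph{and lower} bounds of order $r^s$ for the measure of
balls. Theorem \ref{thm-sset}(b) provides only the upper bound.

\section{Innovations}

\begin{remark}
The main new idea is to treat many denominators at once. A measure with Fourier
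decay gives essentially the same upper bound to a neighborhood of the lattice
$\fa^{-1}$ for all ideals $\fa$ in a wide range of norms. This lattice contains
$r/q$ for every $q$ dividing $\fa$. Proposition \ref{cover} shows that
$O(M/\log M)$ ideals of norm $O(M^{1+\epsilon})$ have among their divisors
\emph{all} ideals of norm at most $M$. So all denominators together are worth no
more than the prime ones. This is the source of the factor $1/\log t$ in $J$.
\end{remark}

\begin{remark}
In the divergence case we use Kaufman's infinite product. We take from \cite{FN}
the idea of spreading each factor over primes of many different sizes, and from
\cite{FHR} the use of prime ideals and the trace form. What we add is a choice of
weights that works for all $\psi$, and band-limited bumps, which remove any need
for regularity of $\Theta$. For Theorem \ref{thm-sset} we let the width of the
bumps depend on the local size of the preceding density.
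\end{remark}

\begin{remark}
The compact support in Theorem \ref{thm-power}(b) does require some regularity.
Let $\Theta=\exp(-t_i^2)$ on $[t_i,t_{i+1})$, where $t_0=0$ and $t_i$ increases so
fast that $J=\infty$. Then $\int_0^\infty(1+t^2)^{-1}\log\Theta(t)\,dt=-\infty$.
A non-zero entire function of exponential type that is bounded on $\RR$ has a
finite logarithmic integral \cite[Ch.~III]{Koosis}. Applying this to
$t\mapsto\widehat\mu(t,0,\dots,0)$, we see that no compactly supported
probability measure has this rate of decay.
\end{remark}

\section{Algebraic Number Theory: Ideals, Norms, and Lattices}

``Ideal'' means non-zero ideal of $\OK$, the letter $\fp$ denotes a prime ideal,
and $N\fa=|\OK/\fa|$. We use two classical counting results
\cite[Ch.~7]{Nark}. The first is that the number of ideals of norm at most $u$ is
$\approx u$ for $u\ge1$. By partial summation,
\begin{equation}\label{harmonic}
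\sum_{N\fa<u}\frac1{N\fa}\approx\log u\qquad(u\ge2).
\end{equation}
The second is Landau's prime ideal theorem,
$\sum_{N\fp\le u}\log N\fp\sim u$. It implies
\begin{equation}\label{cheb}
\sum_{\fp,\ j\ge1:\ N\fp^j\le u}\log N\fp\lesssim u,
\qquad
\#\{\fp:N\fp\le u\}\lesssim\frac u{\log u}\qquad(u\ge2).
\end{equation}

For an ideal $\fa$, the fractional ideal $\fa^{-1}$ is a lattice in $\RR^n$ that
contains $\ZZ^n$ and has covolume $1/N\fa$. Let $\fa^*\subseteq\ZZ^n$ be its dual
lattice for the dot product. For a Schwartz function $\phi$ and $Y>0$, Poisson
summation gives
\begin{equation}\label{poisson}
\frac1{N\fa}\sum_{z\in\fa^{-1}}Y^n\phi(Y(x-z))
=\sum_{\ell\in\fa^*}\widehat\phi(\ell/Y)e^{2\pi i\ell\cdot x}.
\end{equation}

The next lemma is standard. Parts (a) and (b) are essentially in \cite{FHR}.

\begin{lemma}\label{lattice}
Let $\fa$ be an ideal.
\begin{itemize}
\item[(a)] Distinct points of $\fa^{-1}$ are at distance $\gtrsim(N\fa)^{-1/n}$.
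\item[(b)] To each non-zero $\ell\in\ZZ^n$ there corresponds an ideal $I(\ell)$,
independent of $\fa$, with $NI(\ell)\lesssim|\ell|^n$, such that $\ell\in\fa^*$
if and only if $\fa\mid I(\ell)$. In particular, $|\ell|\gtrsim(N\fa)^{1/n}$ for
non-zero $\ell\in\fa^*$.
\item[(c)] There is $q\in\OK$ with $N\fa\lesssim|q|^n\le N\fa$ and
$\fa^{-1}\subseteq q^{-1}\OK$.
\end{itemize}
\end{lemma}

\begin{proof}
The field norm is a homogeneous polynomial of degree $n$ in the coordinates, so
\begin{equation}\label{normbound}
|N_{K/\QQ}(z)|\lesssim|z|^n\qquad(z\in K).
\end{equation}
If $0\ne z\in\fa^{-1}$, then $z\fa$ is an ideal, so $|N_{K/\QQ}(z)|N\fa\ge1$.
This gives (a).

Let $\omega_1',\dots,\omega_n'$ be the basis dual to $B$ under the trace form. It
is a $\ZZ$-basis of the inverse different $\fd^{-1}$. Put
$\ell'=\sum_i\ell_i\omega_i'$ and $I(\ell)=\ell'\fd$. By \eqref{normbound},
$NI(\ell)\lesssim|\ell|^n$. Since $\ell\cdot z=\Tr(\ell'z)$ for $z\in K$, we have
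$\ell\in\fa^*$ if and only if $\ell'\fa^{-1}\subseteq\fd^{-1}$, that is,
$\fa\mid I(\ell)$. This gives (b).

The lattice $\fa$ has covolume $N\fa$, so Minkowski's theorem provides a non-zero
$q\in\fa$ with $|q|^n\le N\fa$. Then $q\fa^{-1}\subseteq\OK$ and
$N\fa\le|N_{K/\QQ}(q)|\lesssim|q|^n$. This gives (c).
\end{proof}

\section{Algebraic Number Theory: A Covering Bound}

The constants in this section depend only on $K$. Its goal is the following
proposition.

\begin{prop}\label{cover}
There is a constant $C_0>0$ with the following property. For all $M\ge1$ and
$T\ge2$ there is a family $\LL$ of ideals, each of norm at most $Me^{C_0T}$, such
that
\[
\#\LL\lesssim1+M/T
\]
and every ideal of norm at most $M$ divides a member of $\LL$.
\end{prop}

We need a sieve bound. Its proof is the classical one for sums of non-negative
multiplicative functions; compare \cite[Ch.~0]{HT}. Call an ideal
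\emph{$y$-rough} if all of its prime factors have norm at least $y$.

\begin{lemma}\label{sieve}
For $u\ge1$ and $y\ge2$, the number $R$ of $y$-rough ideals of norm at most $u$
satisfies $R\lesssim1+u/\log y$.
\end{lemma}

\begin{proof}
If $u<y$, then $R=1$. Suppose $u\ge y$. Let $\fm$ run over the ideals being
counted, and put $H=\sum_\fm1/N\fm$. The products $\fa\fm$ with $N\fa<y$ are
distinct and have norm less than $u^2$. So \eqref{harmonic} gives
$H\lesssim\log u/\log y$.

Write $\log N\fm=\sum_{\fp^j\mid\fm}\log N\fp$ and $\fm=\fp^j\fm'$. Then $\fm'$
is also one of the ideals being counted, so \eqref{cheb} gives
\[
\sum_\fm\log N\fm\le\sum_{\fm'}\ \sum_{N\fp^j\le u/N\fm'}\log N\fp\lesssim uH .
\]
Since $\log u\le\log N\fm+u/N\fm$, it follows that $R\log u\lesssim uH$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cover}]
Call $\fp$ \emph{small} if $N\fp\le T$ and \emph{medium} if $T<N\fp\le e^T$.

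For small $\fp$, let $j(\fp)$ be the least integer with $N\fp^{j(\fp)}\ge T^2$,
and let $\fc$ be the product of the ideals $\fp^{j(\fp)}$. Each of them has norm
at most $T^3$, so $\log N\fc\lesssim T$ by \eqref{cheb}. The number of ideals of
norm at most $M$ that are divisible by some $\fp^{j(\fp)}$ is
$\lesssim T\cdot M/T^2=M/T$. Put all of them in $\LL$. For each remaining ideal
$\fq$ of norm at most $M$, the part of $\fq$ composed of small primes divides
$\fc$.

List the medium primes in order of non-decreasing norm. Cut the list into
consecutive blocks, making each block in turn as long as possible subject to its
product having norm at most $e^T$. We identify a block with its product $\fb$,
and write $\nu(\fb)$ for the least norm of a prime in it.

Two consecutive blocks have a product of norm greater than $e^T$. Among the
blocks with $\nu(\fb)\le u$, all but the last consist of primes of norm at most
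$u$. By \eqref{cheb}, there are $\lesssim1+u/T$ such blocks, and there are none
if $u\le T$. Hence
\begin{equation}\label{blocks}
\#\{\fb:\nu(\fb)\le u\}\lesssim\frac uT\quad(u>0),
\qquad
\sum_{\nu(\fb)\le u}\frac1{\nu(\fb)}\lesssim\frac{\log u}T\quad(u\ge2),
\end{equation}
where the second bound follows from the first by dyadic summation. Taking
$u=e^T$ gives
\begin{equation}\label{allblocks}
\sum_\fb\frac1{\nu(\fb)}\lesssim1 .
\end{equation}
We now sort the remaining ideals $\fq$ by their number of medium prime factors,
counted with multiplicity.

\textbf{Case 1:} no medium factor.
Then $\fq\mid\fc\fm$ for an $e^T$-rough ideal $\fm$ with $N\fm\le M$. By Lemma
\ref{sieve}, there are $\lesssim1+M/T$ such products $\fc\fm$.

\textbf{Case 2:} one medium factor.
Let $\fb$ be the block containing it. Then $\fq\mid\fc\fb\fm$, where $\fm$ is
$e^T$-rough and $\nu(\fb)N\fm\le M$. By Lemma \ref{sieve}, \eqref{blocks}, and
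\eqref{allblocks}, the number of such products is
\[
\lesssim\sum_{\nu(\fb)\le M}\Bigl(1+\frac M{\nu(\fb)T}\Bigr)\lesssim\frac MT .
\]

\textbf{Case 3:} at least two medium factors.
Let $\fb_1$ and $\fb_2$ be the blocks, possibly equal, that contain the first two
medium factors in our list. Put $\nu_i=\nu(\fb_i)$, so that $\nu_1\le\nu_2$. Then
$\fq\mid\fc\fb_1\fb_2\fm$, where $\fm$ is $\nu_2$-rough and
$\nu_1\nu_2N\fm\le M$. By Lemma \ref{sieve}, \eqref{blocks}, and
\eqref{allblocks}, the number of such products is
\[
\lesssim\sum_{\substack{\fb_1,\fb_2\\ \nu_1\le\nu_2,\ \nu_1\nu_2\le M}}
\Bigl(1+\frac M{\nu_1\nu_2\log\nu_2}\Bigr)
\lesssim\sum_{\fb_1}\frac M{\nu_1T}
+\sum_{\fb_2}\frac M{\nu_2\log\nu_2}\cdot\frac{\log\nu_2}T
\lesssim\frac MT .
\]

Add the products from all three cases to $\LL$. Each has norm at most
$Me^{2T}N\fc$, which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm-general}: The Convergence Case}

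We first record some properties of the sequences \eqref{scales}. The sequence
$X_k$ is non-decreasing, and
\begin{equation}\label{growth}
X_k\ge M_k^{(2+\delta)/n}\ge e,\qquad M_{k+1}\ge2M_k,\qquad
a_{k+1}\le1+\frac{M_{k+1}}{\log X_k}=2a_k .
\end{equation}
Under (A) we also have
\begin{equation}\label{growthA}
X_{k+1}^n\ge2^\sigma X_k^n .
\end{equation}

In this section $S<\infty$, and $\mu$ is a finite Borel measure with
$|\widehat\mu(\xi)|\lesssim\Theta(|\xi|)$. Constants may depend on $\mu$. Put
\[
\overline\Theta(X)=X^{-n}\int_0^X\Theta(u)u^{n-1}\,du .
\]

\begin{lemma}\label{nbhd}
For every ideal $\fa$ and every $X\ge1$,
\[
\mu\{x:\dist(x,\fa^{-1})\le1/X\}\lesssim X^{-n}N\fa+\overline\Theta(X).
\]
\end{lemma}

\begin{proof}
Fix a Schwartz function $\Phi\ge0$ with $\Phi\ge1$ on $Q(0,1)$ and
$\supp\widehat\Phi\subseteq Q(0,1)$. The indicator function of the set is at most
$\sum_{z\in\fa^{-1}}\Phi(X(x-z))$. By \eqref{poisson}, the measure of the set is
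\[
\lesssim X^{-n}N\fa\,
\Bigl(1+\sum_{\ell\in\fa^*,\ 0<|\ell|\le X}\Theta(|\ell|)\Bigr).
\]
Let $\lambda$ be the least length of a non-zero vector of $\fa^*$. By Lemma
\ref{lattice}(b), $\lambda^n\gtrsim N\fa$. The cubes $Q(\ell,\lambda/2)$ with
$\ell\in\fa^*$ have disjoint interiors. If $\ell\neq0$ and
$y\in Q(\ell,\lambda/2)$, then $|y|\le2|\ell|$. So the sum over $\ell$ is at most
\[
\lambda^{-n}\int_{|y|\le2X}\Theta(|y|/2)\,dy
\lesssim\frac{X^n\overline\Theta(X)}{N\fa}.\qedhere
\]
\end{proof}

\begin{lemma}\label{hardy}
$\sum_ka_k\overline\Theta(X_k)<\infty$.
\end{lemma}

\begin{proof}
Under (B), $\overline\Theta(X)\lesssim\Theta(X)$ for $X\ge1$, and the claim
follows. Under (A), \eqref{growth} and \eqref{growthA} give
$a_{k+1}X_{k+1}^{-n}\le2^{1-\sigma}a_kX_k^{-n}$. With $X_0=0$, we obtain
\begin{align*}
\sum_{k\ge1}a_k\overline\Theta(X_k)
&=\sum_{i\ge1}\Bigl(\sum_{k\ge i}a_kX_k^{-n}\Bigr)
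\int_{X_{i-1}}^{X_i}\Theta(u)u^{n-1}\,du\\
&\lesssim\sum_{i\ge1}a_i\Theta(X_{i-1})\le a_1\Theta(0)+2S.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}(a)]
Let $E_k$ be the set of $x$ such that $|x-r/q|\le1/X_k$ for some $r,q\in\ZZ^n$
with $M_k<|q|^n\le M_{k+1}$. For given $x$ and $q$, only finitely many $r$ satisfy
$|x-r/q|\le\psi(|q|)$. Since $\psi$ is non-increasing, it follows that every
point of $E(K,B,\psi)$ lies in infinitely many $E_k$.

By \eqref{normbound}, the denominators $q$ in the definition of $E_k$ satisfy
$N(q\OK)\le CM_{k+1}$ for a constant $C\ge1$. Put $\theta=n\delta/(2+\delta)$.
Apply Proposition \ref{cover} with
\[
M=CM_{k+1},\qquad T=2+\frac{\theta}{2C_0}\log X_k .
\]
The resulting family $\LL_k$ has $\lesssim1+M_{k+1}/\log X_k=2a_k$ members, each
of norm $\lesssim M_{k+1}X_k^{\theta/2}$. If $q\OK$ divides $\fa$, then
$r/q\in\fa^{-1}$ for all $r\in\OK$. So $E_k$ is covered by the closed
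$1/X_k$-neighborhoods of the lattices $\fa^{-1}$ with $\fa\in\LL_k$. By Lemma
\ref{nbhd},
\[
\mu(E_k)\lesssim a_kM_{k+1}X_k^{\theta/2-n}+a_k\overline\Theta(X_k).
\]
By \eqref{scales} and \eqref{growth},
$a_kM_{k+1}\lesssim M_k^2\log X_k\le X_k^{n-\theta}\log X_k$. So the first term
is $\lesssim X_k^{-\theta/2}\log X_k$, which is summable because
$X_k\ge2^{2(k-1)/n}$. The second term is summable by Lemma \ref{hardy}. The
Borel--Cantelli lemma now gives $\mu(E(K,B,\psi))=0$.
\end{proof}

\section{Proof of Theorem \ref{thm-general}: The Function $F$}\label{sec-F}

From now on $S=\infty$, and we normalize $\Theta(0)=1$. Condition (B) implies that
$\Theta$ is doubling. So we are always in one of the following two situations. In
each we fix a Schwartz function $\phi\ge0$ with $\int\phi=1$.

\smallskip
\noindent\textbf{Type I:} $\Theta$ is doubling. We take
$\supp\phi\subseteq Q(0,1)$.

\noindent\textbf{Type II:} $\Theta$ is not doubling, so (A) holds. We take
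$\supp\widehat\phi\subseteq Q(0,1)$.
\smallskip

In Type I there is $D>0$ such that
\begin{equation}\label{doubling}
\Theta(t)\lesssim\lambda^D\Theta(\lambda t)\qquad(t\ge0,\ \lambda\ge1).
\end{equation}
In both types there is a constant $C_1$ such that
\begin{equation}\label{pair}
|\widehat\phi(\xi/Y)|\,\Theta(Y)\le C_1\frac{\Theta(|\xi|)}{1+|\xi|/Y}
\qquad(\xi\in\RR^n,\ Y\ge1).
\end{equation}
Indeed, for $|\xi|\le Y$ this holds with $C_1=2$, by monotonicity. For $|\xi|>Y$
it follows in Type I from \eqref{doubling} and the rapid decay of $\widehat\phi$,
while in Type II the left side vanishes. In both types we also have
\begin{equation}\label{dilate}
\sum_ka_k\Theta(\Lambda X_k)=\infty\quad\text{for every }\Lambda\ge1 .
\end{equation}
In Type I this follows from \eqref{doubling}. In Type II, \eqref{growthA} gives
an $i$ with $X_{k+i}\ge\Lambda X_k$ for all $k$, and then
$a_k\Theta(\Lambda X_k)\ge2^{-i}a_{k+i}\Theta(X_{k+i})$ by \eqref{growth}.

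For $k\ge2$ let $\PP_k=\{\fp:M_{k-1}<N\fp\le M_k\}$. Since $M_{k-1}\le M_k/2$,
the prime ideal theorem gives a $k_*\ge2$ such that
\begin{equation}\label{pit}
\sum_{\fp\in\PP_k}\log N\fp\approx M_k\qquad(k\ge k_*).
\end{equation}

The function $F$ depends on three parameters: $\Lambda\ge1$, $\eta\in(0,1]$, and
an integer $k_1\ge k_*$. We always require $X_{k_1}\ge\Lambda$. For $k\ge k_1$
and $\fp\in\PP_k$, put
\[
Y_k=\Lambda X_k,\qquad
w_\fp=\Theta(Y_k)\Bigl(\frac1{M_k}+\frac1{\log X_k}\Bigr)\log N\fp .
\]
By \eqref{pit}, $\sum_{\fp\in\PP_k}w_\fp\approx a_k\Theta(Y_k)$. So, by
\eqref{dilate}, there is a least $k_2$ such that
\[
W:=\sum_{k=k_1}^{k_2}\sum_{\fp\in\PP_k}w_\fp\ge\frac1\eta .
\]
Define
\begin{align*}
F(x)&=\sum_{k=k_1}^{k_2}\sum_{\fp\in\PP_k}\frac{w_\fp}{W\,N\fp}
\sum_{z\in\fp^{-1}}Y_k^n\phi(Y_k(x-z)),\\
U&=\bigcup_{k=k_1}^{k_2}\bigcup_{\fp\in\PP_k}
\{x:\dist(x,\fp^{-1})\le1/X_k\}.
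\end{align*}
The function $F$ is smooth, non-negative, and $\ZZ^n$-periodic, and the set $U$
is closed. In Type I, $\supp F\subseteq U$. In Type II, $F$ is a trigonometric
polynomial by \eqref{poisson}.

\begin{lemma}\label{support}
If $x$ belongs to sets $U$ with arbitrarily large $k_1$, then
$x\in E(K,B,\psi)$.
\end{lemma}

\begin{proof}
Suppose $\fp\in\PP_k$ and $\dist(x,\fp^{-1})\le1/X_k$. Lemma \ref{lattice}(c)
gives $q,r\in\OK$ with $M_{k-1}\lesssim|q|^n\le M_k$ and
$|x-r/q|\le\psi(M_k^{1/n})\le\psi(|q|)$. Finally, $|q|\to\infty$ as
$k\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm-general}: The Fourier Transform of $F$}

\begin{prop}\label{Fhat}
We have $\widehat F(0)=1$ and
\[
|\widehat F(\ell)|\lesssim C_1\eta\,\Theta(|\ell|)
\qquad(\ell\in\ZZ^n,\ \ell\ne0).
\]
The implied constant does not depend on $\Theta$, $\Lambda$, $\eta$, or $k_1$.
\end{prop}

\begin{proof}
By \eqref{poisson}, $\widehat F(0)=1$. For $\ell\ne0$, \eqref{poisson} and Lemma
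\ref{lattice}(b) give
\[
\widehat F(\ell)=\frac1W\sum_{k=k_1}^{k_2}\widehat\phi(\ell/Y_k)
\sum_{\fp\in\PP_k,\ \fp\mid I(\ell)}w_\fp .
\]
Let $b_k$ be the sum of $\log N\fp$ over those $\fp\in\PP_k$ that divide
$I(\ell)$, and let $L=\log(2|\ell|)$. By \eqref{pit} and Lemma \ref{lattice}(b),
\[
b_k\lesssim M_k,\qquad\sum_kb_k\le\log NI(\ell)\lesssim L .
\]
In view of \eqref{pair} and $1/W\le\eta$, it is enough to show that
\[
\sum_{k=k_1}^{k_2}\frac1{1+|\ell|/Y_k}
\Bigl(\frac{b_k}{M_k}+\frac{b_k}{\log X_k}\Bigr)\lesssim1 .
\]
The terms with $Y_k<|\ell|^{1/2}$ contribute $\lesssim|\ell|^{-1/2}L\lesssim1$.

For the remaining $k$ we have $X_k^2\ge Y_k\ge|\ell|^{1/2}$ and $X_k\ge e$, so
$\log X_k\gtrsim L$. Hence the terms $b_k/\log X_k$ contribute $\lesssim1$. For
the least remaining $k$ we use $b_k/M_k\lesssim1$. For each later $k$ we have
$M_k\ge\log X_{k-1}\gtrsim L$, so these terms $b_k/M_k$ also contribute
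$\lesssim1$ in total.
\end{proof}

\section{Proof of Theorem \ref{thm-general}: Recursive Estimate}

In Type II we shall build $F$ from the rate $t\mapsto\Theta(\Lambda t)$ in place
of $\Theta$. This rate again satisfies \eqref{dilate}, and it satisfies
\eqref{pair} with $C_1=2$. So Proposition \ref{Fhat} gives
$|\widehat F(\ell)|\lesssim\eta\,\Theta(\Lambda|\ell|)$ for $\ell\neq0$.

\begin{lemma}\label{stable}
Let $g$ be a Schwartz function and let $\epsilon>0$. In Type II, assume that
$\supp\widehat g\subseteq Q(0,\Lambda-1)$ and that $F$ is built as just
described. If $\eta$ is small enough in terms of $g$ and $\epsilon$, then for all
permitted $\Lambda$ and $k_1$,
\[
|\widehat{gF}(\xi)-\widehat g(\xi)|\le\epsilon\,\Theta(|\xi|)
\qquad(\xi\in\RR^n).
\]
\end{lemma}

\begin{proof}
Expanding $F$ in its Fourier series, we get
\[
\widehat{gF}(\xi)-\widehat g(\xi)
=\sum_{\ell\ne0}\widehat F(\ell)\,\widehat g(\xi-\ell).
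\]
For $\ell\ne0$ we have $|\xi|\le(1+|\xi-\ell|)|\ell|$. In Type I,
\eqref{doubling} therefore gives
$\Theta(|\ell|)\lesssim(1+|\xi-\ell|)^D\Theta(|\xi|)$. In Type II, each non-zero
term has $|\xi|\le\Lambda|\ell|$, so that
$\Theta(\Lambda|\ell|)\le\Theta(|\xi|)$; here we set $D=0$. In both types,
Proposition \ref{Fhat} bounds the sum by a constant times
\[
\eta\,\Theta(|\xi|)\sum_{\ell\in\ZZ^n}(1+|\xi-\ell|)^D|\widehat g(\xi-\ell)| .
\]
The last sum is bounded uniformly in $\xi$.
\end{proof}

\begin{lemma}\label{limit}
Let $g_0,g_1,\dots$ be non-negative Schwartz functions with $\int g_0=1$ and
$\widehat{g_j}(\xi)=o(\Theta(|\xi|))$ for each $j$. Suppose that
\begin{equation}\label{step}
|\widehat{g_j}(\xi)-\widehat{g_{j-1}}(\xi)|\le\epsilon_j\Theta(|\xi|)
\qquad(\xi\in\RR^n,\ j\ge1),
\end{equation}
where $\epsilon_1\le1/4$ and $\epsilon_{j+1}\le\epsilon_j/2$. Then $g_j\,dx$
converges weakly to a measure $\mu$ with total mass in $[1/2,3/2]$. Moreover,
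$\widehat\mu(\xi)=o(\Theta(|\xi|))$ and
\begin{equation}\label{tail}
|\widehat\mu(\xi)-\widehat{g_j}(\xi)|\le2\epsilon_{j+1}\Theta(|\xi|)
\le2\epsilon_{j+1}\qquad(\xi\in\RR^n,\ j\ge0).
\end{equation}
\end{lemma}

\begin{proof}
The functions $\widehat{g_j}$ converge uniformly, so the limit $\mu$ exists by
L\'evy's continuity theorem. Summing \eqref{step} gives \eqref{tail}. The case
$j=0$, $\xi=0$ bounds the total mass. Also,
$\limsup_{|\xi|\to\infty}|\widehat\mu(\xi)|/\Theta(|\xi|)\le2\epsilon_{j+1}$ for
every $j$.
\end{proof}

The hypothesis $\widehat{g_j}=o(\Theta)$ is automatic in Type I, because
\eqref{doubling} gives $\Theta(t)\gtrsim t^{-D}$ for $t\ge1$. It also holds
whenever $\widehat{g_j}$ has compact support.

\section{Proof of Theorem \ref{thm-general}: The Measure $\mu$}

We put $g_0=\phi$ and $g_j=g_{j-1}F_j$. Here $F_j$ is a function $F$ with
$k_1\ge j$, and $U_j$ is the corresponding set $U$. We specify the remaining
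parameters below. In each type, dividing the limit measure by its total mass
proves Theorem \ref{thm-general}(b).

\textbf{Type I.} Take $\Lambda=1$ and $\epsilon_j=2^{-j-1}$. By Lemma
\ref{stable}, we can choose $\eta$ at stage $j$ so that \eqref{step} holds. Let
$\mu$ be the measure from Lemma \ref{limit}. The supports of the $g_j$ are compact
and nested. So $\supp\mu$ is compact and lies in $\bigcap_jU_j$, which is
contained in $E(K,B,\psi)$ by Lemma \ref{support}.

\textbf{Type II.} Put $\epsilon_1=1/4$. Suppose that $g_{j-1}$ and $\epsilon_j$
have been chosen, and that $\widehat{g_{j-1}}$ has compact support. Let
$G=\sup_x\sum_{m\in\ZZ^n}g_{j-1}(x+m)$. Choose $\Lambda$ so large that
\[
\supp\widehat{g_{j-1}}\subseteq Q(0,\Lambda-1),\qquad
G\int_{|y|>\Lambda/2}\phi(y)\,dy\le2^{-j}.
\]
Then use Lemma \ref{stable} to choose $F_j$ so that \eqref{step} holds. Since
$F_j$ is a trigonometric polynomial, $\widehat{g_j}$ has compact support.

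Let $U_j'$ be defined like $U_j$, with $1/(2X_k)$ in place of $1/X_k$. Choose a
smooth $\ZZ^n$-periodic function $\chi_j:\RR^n\to[0,1]$ that equals $0$ on $U_j'$
and $1$ outside $U_j$. A bump $Y_k^n\phi(Y_k(x-z))$ has mass
$\int_{|y|>\Lambda/2}\phi$ outside $Q(z,1/(2X_k))$. Therefore
\[
\int_{\RR^n}\chi_jg_j\le G\int_{[0,1]^n}\chi_jF_j
\le G\int_{|y|>\Lambda/2}\phi\le2^{-j}.
\]
To finish stage $j$, choose $\epsilon_{j+1}\le\epsilon_j/2$ with
$2\epsilon_{j+1}\sum_\ell|\widehat{\chi_j}(\ell)|\le2^{-j}$.

Let $\mu$ be the measure from Lemma \ref{limit}. Expanding $\chi_j$ in its Fourier
series and using \eqref{tail}, we find
\[
\mu(\RR^n\setminus U_j)\le\int\chi_j\,d\mu\le\int\chi_jg_j+2^{-j}\le2^{1-j}.
\]
By the Borel--Cantelli lemma, $\mu$-almost every $x$ lies in $U_j$ for all large
$j$. By Lemma \ref{support}, $\mu$-almost every $x$ lies in $E(K,B,\psi)$. This
completes the proof of Theorem \ref{thm-general}. \qed

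\section{Proof of Theorem \ref{thm-sset}}

Take $\psi(t)=t^{-(1+\tau)}$ and $\Theta(t)=\min\{1,t^{-s/2}\}$. Then
\[
X_k=M_k^{2/s},\qquad M_{k+1}\approx M_k,\qquad\log X_k\approx\log M_k\approx k .
\]
Thus $a_k\Theta(X_k)\approx1/k$, so $S=\infty$ and we are in Type I.

Let $F$ be as in Section \ref{sec-F}. For $\fp\in\PP_k$ we have
$N\fp\approx M_k$ and $w_\fp\approx\Lambda^{-s/2}M_k^{-1}$. Each $\PP_k$ has total
weight $\lesssim1$, so $W\approx1/\eta$. Put $\kappa=\eta\Lambda^{s/2}$. Then a
bump of $F$ coming from $\fp\in\PP_k$ is supported in a cube of radius $1/Y_k$ and
has mass
\begin{equation}\label{mass}
\frac{w_\fp}{W\,N\fp}\approx\eta\Lambda^{-s/2}M_k^{-2}=\kappa Y_k^{-s}.
\end{equation}
The point is that $\kappa$ can be prescribed however small $\eta$ is. All
constants below are independent of $\Lambda$, $\eta$, and $k_1$.

\begin{lemma}\label{local}
Assume $Y_{k_1}\ge16$, and let $Q=Q(x,r)$.
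\begin{itemize}
\item[(a)] If $r\le1/16$ and $Q$ meets $[1/4,3/4]^n$, then
$\int_QF\lesssim\kappa r^s+r^n\log(1/r)$.
\item[(b)] If $M_{k_1}>r^{-n}$, then $Q\cap\supp F$ can be covered by cubes of
radii $\rho_m\le1/Y_{k_1}$ with $\sum_m\rho_m^s\lesssim r^n/\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider first those $k$ with $M_k>r^{-n}$. For these, $1/Y_k\le r$. By Lemma
\ref{lattice}(a), each $\fp\in\PP_k$ has $\lesssim r^nN\fp$ bumps meeting $Q$. So
the total mass of the bumps that meet $Q$, over all such $k$, is $\lesssim r^n$.
Together with \eqref{mass}, this proves (b).

For (a), it remains to treat the $\lesssim\log(1/r)$ values of $k$ with
$M_k\le r^{-n}$. The bumps that meet $Q$ have centers outside $\ZZ^n$. These
centers are distinct, because $\fp^{-1}\cap(\fp')^{-1}=\OK$ for $\fp\ne\fp'$. For
fixed $k$, Lemma \ref{lattice}(a) applied to $\fp\fp'$ shows that they are
$\gtrsim M_k^{-2/n}$ apart. Since $1/Y_k\le M_k^{-2/n}$, there are
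$\lesssim1+r^nM_k^2$ of them. By \eqref{mass}, their contribution to $\int_QF$ is
\[
\lesssim\kappa Y_k^{-s}\min\{1,(rY_k)^n\}(1+r^nM_k^2)
\le\kappa Y_k^{-s}\min\{1,(rY_k)^n\}+r^n .
\]
The $Y_k$ grow geometrically and $0<s<n$. So the first terms on the right sum to
$\lesssim\kappa r^s$, and (a) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sset}]
Let $\beta_j=j$ for part (a) and $\beta_j=1$ for part (b). Fix a smooth
$g_0\ge0$ supported in $[1/4,3/4]^n$ with $\int g_0=1$, and put $r_0=1$. We
construct smooth functions $g_j\ge0$ with nested supports that satisfy
\eqref{step}.

Suppose $g=g_{j-1}$ has been constructed. Note that $\int g\le3/2$. For $d>0$ and
$i\in\ZZ^n$, put $Q_i=Q(di,d)$ and $G_i=\max_{Q_i}g$. Since
$d^n\sum_iG_i\to\int g$ as $d\to0$, we can fix $d\le1/16$ with
\begin{equation}\label{riemann}
d^n\sum_iG_i\le2 .
\end{equation}
Let $(\zeta_i)$ be a smooth partition of unity with $\supp\zeta_i\subseteq Q_i$.
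Choose $0<r_j\le\min\{d,r_{j-1}/2\}$ such that
$\|g\|_\infty r^n\log(1/r)\le r^s$ for $r\le r_j$. Put
$\epsilon_j=2^{-j-1}r_j^s$.

For each of the finitely many $i$ with $G_i>0$, let $F_i$ be a function $F$ with
\[
\Lambda=\Bigl(\frac{\beta_j}{G_i\eta}\Bigr)^{2/s},
\qquad\text{so that}\qquad\kappa=\frac{\beta_j}{G_i}.
\]
Define
\[
g_j=\sum_{i:\,G_i>0}\zeta_i\,g\,F_i .
\]
By Lemma \ref{stable} applied to each $\zeta_ig$, we can take $\eta$ so small
that every $\Lambda$ is at least $1$ and \eqref{step} holds. We take $k_1\ge j$ so
large that $X_{k_1}\ge\max\{\Lambda,16\}$ and $M_{k_1}>d^{-n}$.

Apply Lemma \ref{local}(b) to each $Q_i$ and use \eqref{riemann}. This covers
$\supp g_j$ by cubes of radii $\rho_m\le1/X_j$ with
\begin{equation}\label{content}
\sum_m\rho_m^s\lesssim\sum_i\frac{d^nG_i}{\beta_j}\lesssim\frac1{\beta_j}.
\end{equation}
A cube of radius $r\le r_j$ meets a bounded number of the $Q_i$, and
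$\zeta_ig\le G_i$. So Lemma \ref{local}(a) gives
\begin{equation}\label{ball}
\int_{Q(x,r)}g_j\lesssim\beta_jr^s+\|g\|_\infty r^n\log(1/r)\lesssim\beta_jr^s
\qquad(r\le r_j).
\end{equation}
The constants in \eqref{content} and \eqref{ball} do not depend on $j$.

Let $\mu$ be the measure from Lemma \ref{limit}. Then
$\widehat\mu(\xi)=o(|\xi|^{-s/2})$. Its support lies in every $\supp g_j$, and
hence in $E(K,B,\tau)$ by Lemma \ref{support}. By \eqref{content},
$\HH^s(\supp\mu)$ is zero when $\beta_j=j$ and finite when $\beta_j=1$.

Finally, let $\beta_j=1$. Fix a smooth $\Psi:\RR^n\to[0,1]$ that equals $1$ on
$Q(0,1)$ and is supported in $Q(0,2)$. If $r_{j+1}<2r\le r_j$ with $j\ge1$, then
Fourier inversion, \eqref{tail}, and \eqref{ball} give
\[
\mu(Q(x,r))\le\int\Psi\Bigl(\frac{y-x}r\Bigr)\,d\mu(y)
\le\int_{Q(x,2r)}g_j+2\epsilon_{j+1}\|\widehat\Psi\|_1\lesssim r^s .
\]
For $2r>r_1$ the bound $\mu(Q(x,r))\lesssim r^s$ holds because $\mu$ is finite.
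The mass distribution principle now gives $\HH^s(\supp\mu)>0$. Normalizing the
two measures yields $\mu_0$ and $\mu_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CH} T. Cai and K. Hambrook,
\emph{On the exact Fourier dimension of sets of well-approximable matrices},
preprint (2024).

\bibitem{Dob} N. Dobronravov,
\emph{A measure with small support and $p$-summable Fourier transform},
arXiv:2412.07314.

\bibitem{FH} R. Fraser and K. Hambrook,
\emph{Explicit Salem sets in $\RR^n$},
Adv. Math. \textbf{416} (2023); arXiv:1909.04581.

\bibitem{FHR} R. Fraser, K. Hambrook, and D. Ryou,
\emph{Sharpness of the Mockenhaupt--Mitsis--Bak--Seeger Fourier restriction
theorem in all dimensions}, arXiv:2505.19526.

\bibitem{FN} R. Fraser and T. Nguyen,
\emph{Sharp Fourier decay estimates for measures supported on the
well-approximable numbers}, arXiv:2409.02854.

\bibitem{HT} R. R. Hall and G. Tenenbaum,
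\emph{Divisors}, Cambridge University Press, 1988.

\bibitem{Hambrook} K. Hambrook,
\emph{Explicit Salem sets in $\RR^2$},
Adv. Math. \textbf{311} (2017), 634--648.

\bibitem{HY} K. Hambrook and H. Yu,
\emph{Non-Salem sets in metric Diophantine approximation}, arXiv:2109.11332.

\bibitem{Kaufman} R. Kaufman,
\emph{On the theorem of Jarn\'{\i}k and Besicovitch},
Acta Arith. \textbf{39} (1981), 265--267.

\bibitem{Koosis} P. Koosis,
\emph{The Logarithmic Integral I}, Cambridge University Press, 1988.

\bibitem{LSX} C.-K. Lai, R. Shi, and Y.-H. Xie,
\emph{A new type of deterministic Salem sets and its spectrality},
arXiv:2609.22772.

\bibitem{Mitsis} T. Mitsis,
\emph{A Stein--Tomas restriction theorem for general measures},
Publ. Math. Debrecen \textbf{60} (2002), 89--99.

\bibitem{Nark} W. Narkiewicz,
\emph{Elementary and Analytic Theory of Algebraic Numbers}, 3rd ed.,
Springer, 2004.

\bibitem{PVZZ} A. Pollington, S. Velani, A. Zafeiropoulos, and E. Zorin,
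\emph{Inhomogeneous Diophantine approximation on $M_0$-sets with restricted
denominators}, Int. Math. Res. Not. (2022).

\bibitem{TZ} B. Tan and Q.-L. Zhou,
\emph{Fourier dimension in inhomogeneous Duffin--Schaeffer conjecture},
arXiv:2604.13868.

\end{thebibliography}

\end{document}
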